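\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\title{A simple proof of the weight gap in the code of points and hyperplanes of $PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We consider the $p$-ary code $C$ spanned by the hyperplanes of $PG(n,q)$, $q=p^h$, $p$ prime. Lavrauw, Storme and Van de Voorde showed that small non-trivial linear blocking sets are not codewords of $C$, and it is now known that every codeword of weight less than $2q^{n-1}$ is a multiple of a hyperplane. We give a short, self-contained proof of this stronger statement for all $n\geq 2$ and all $q$. By counting roots of polynomials in one variable, we show that the points where such a codeword takes one particular value form a subspace, which then has to be a hyperplane. The same count determines the codewords of weight $2q^{n-1}$.

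We also shorten the proof that the minimum weight codewords of the dual code are supported in planes.
\end{abstract}

\section{Introduction}
Throughout, $n\geq 2$ and $q=p^h$, with $p$ prime and $h\geq 1$. We write $\theta_m=(q^{m+1}-1)/(q-1)$ for the number of points of $PG(m,q)$, and $C=C(PG(n,q))$ for the $\F_p$-span of the incidence vectors of the hyperplanes of $PG(n,q)$.

A hyperplane is a codeword of weight $\theta_{n-1}$, the minimum weight of $C$ \cite{AK}, and the difference of two distinct hyperplanes has weight $2q^{n-1}$. Chouinard \cite{chouinard} proved that no weight lies in between when $n=2$ and $q$ is prime. For general $n$ and $q$, Lavrauw, Storme and Van de Voorde obtained the following main result, in which blocking sets are taken with respect to lines.

\begin{theorem}\label{lsv}\cite[Theorem 7, Corollaries 3--6]{LSV}
(1) The incidence vector of a small non-trivial linear blocking set of $PG(n,q)$ does not belong to $C$.

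(2) A codeword with weight in $]\theta_{n-1},2q^{n-1}[$ is a multiple of a non-linear minimal blocking set that meets each line in $1\pmod p$ points.

(3) No such codeword exists if $q=p$, or if $q=p^2$ and $p>11$. If $p>3$ and $h\geq 3$, no codeword has weight in $[3q^{n-1}/2,2q^{n-1}[$.
\end{theorem}

Together with Sziklai, the same authors excluded the whole interval for $p>5$ \cite{LSSV}. Polverino and Zullo removed the condition on $p$ and also settled the upper endpoint.

\begin{theorem}\label{pz}\cite{PZ}
(1) No codeword of $C$ has weight in $]\theta_{n-1},2q^{n-1}[$.

(2) Every codeword of $C$ of weight $2q^{n-1}$ is a multiple of the difference of two hyperplanes.
\end{theorem}

All these proofs use the theory of minimal blocking sets. The shortest earlier proof of Theorem \ref{pz} that we know of is due to Adriaensen \cite[Section 4]{Adr}. It first establishes a generalisation, found by Polverino and Zullo, of a lemma of Blokhuis, Brouwer and Wilbrink \cite{BBW}: for $q>2$, the points of contact of the tangent lines from a point $P$ to the support of a codeword span a subspace not containing $P$. This is then combined with counting arguments on hyperplane sections of the support.

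The aim of Section 2 is a simpler proof of Theorem \ref{lsv}, in the stronger form of Theorem \ref{pz}. The symbols of a codeword $c$ have the same sum $\beta$ on every line. We show that, if $c$ has small weight, then $c$ is a cone over every point with symbol $\beta$. These points therefore form a subspace, and one count shows that it is a hyperplane. This proof of the gap needs no theory of blocking sets, no lemma on the span of points of contact, no study of plane or hyperplane sections, and no case distinction on $q$. Its only algebraic input is that a polynomial of degree $d$ in one variable has at most $d$ roots. The origin of the individual ingredients is discussed in Remark \ref{credit}.

For the dual code, it is shown in \cite[Theorems 10 and 11]{LSV} that the minimum weight does not depend on $n$ and that the codewords attaining it lie in planes. Section 3 obtains both facts from one short argument. The numerical bounds for the dual code of the plane given in \cite{LSV} are a separate matter, which we do not revisit.

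\section{Codewords of small weight in the code of points and hyperplanes of $PG(n,q)$}
A set of points is identified with its incidence vector. For a vector $c$, we write $c_P$ for its symbol at the point $P$, $supp(c)$ for the set of points with non-zero symbol, and $wt(c)=|supp(c)|$. The scalar product over $\F_p$ is written $(\cdot,\cdot)$, so $(c,U)$ is the sum of the symbols of $c$ on $U$.

We start with two standard facts.

\begin{lemma}\label{form}
For every $c\in C$, there are $\beta\in\F_p$ and a homogeneous polynomial $f\in\F_q[X_0,\ldots,X_n]$ of degree $q-1$, possibly zero, such that
$$c_P=\beta-f(x)\ \mbox{ for every point } P=\langle x\rangle,\qquad (c,L)=\beta\ \mbox{ for every line } L.$$
\end{lemma}
\begin{proof}
The hyperplane with equation $\ell=0$ is described by $1-\ell^{q-1}$, and it meets each line in $1$ or $q+1$ points. So the statement holds for hyperplanes, with $\beta=1$, and it is preserved by linear combinations.
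\end{proof}

From now on, $\beta$ and $f$ are attached to the codeword $c$ as in Lemma \ref{form}.

\begin{lemma}\label{sz}
A non-zero polynomial over $\F_q$ in $m$ variables, of degree at most $e<q$, is non-zero at no fewer than $(q-e)q^{m-1}$ vectors of $\F_q^m$.
\end{lemma}
\begin{proof}
This is clear for $m=1$. For $m>1$, let $d$ be the degree in the first variable. The leading coefficient has degree at most $e-d$, so by induction it is non-zero for at least $(q-e+d)q^{m-2}$ choices of the other variables. Each choice leaves at least $q-d$ values of the first variable, and $(q-d)(q-e+d)=q(q-e)+d(e-d)\geq q(q-e)$.
\end{proof}

\begin{definition}
A point $P$ is a {\em vertex} of $c$ if $c$ is constant on $L\setminus\{P\}$ for each line $L$ through $P$.
\end{definition}

The next lemma is the key step.

\begin{lemma}\label{key}
Let $c\in C$ and let $P$ be a point with $c_P=\beta$. Then $P$ is a vertex of $c$, or $|supp(c)\setminus\{P\}|\geq 2q^{n-1}$.
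\end{lemma}
\begin{proof}
Choose coordinates with $P=\langle(1,0,\ldots,0)\rangle$. On a line through $P$, the other points are the $\langle(t,y)\rangle$, $t\in\F_q$, for a fixed non-zero $y\in\F_q^n$. Suppose that $P$ is not a vertex. Then $X_0$ occurs in $f$. The monomial $X_0^{q-1}$ does not, since $c_P=\beta$ means that $f(1,0,\ldots,0)=0$. Hence
$$f=g(X_1,\ldots,X_n)X_0^d+(\mbox{terms of lower degree in }X_0),\qquad 1\leq d\leq q-2,$$
where $g\neq 0$ is homogeneous of degree $q-1-d\geq 1$.

By Lemma \ref{sz}, at least $(d+1)q^{n-1}$ vectors $y$ satisfy $g(y)\neq 0$, and these vectors are non-zero. For each of them, $\beta-f(t,y)$ has degree $d$ in $t$, so it is non-zero for at least $q-d$ values of $t$. Every point is represented by $q-1$ vectors, so
\begin{equation}\label{count}
|supp(c)\setminus\{P\}|\ \geq\ \frac{(q-d)(d+1)}{q-1}\,q^{n-1}\ \geq\ 2q^{n-1},
\end{equation}
because $(q-d)(d+1)-2(q-1)=(d-1)(q-2-d)\geq 0$.
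\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $c$ be a non-zero codeword of $C$.

(1) If $\beta=0$, then $wt(c)\geq 2q^{n-1}$.

(2) If $\beta\neq 0$ and $wt(c)\leq 2q^{n-1}$, then $c=\beta H$ for a hyperplane $H$.

In particular, every codeword of weight less than $2q^{n-1}$ is a multiple of a hyperplane.
\end{theorem}
\begin{proof}
Let $W$ be the set of points with symbol $\beta$. Assume that $wt(c)<2q^{n-1}$ in case (1), and that $wt(c)\leq 2q^{n-1}$ in case (2), where $W\subseteq supp(c)$. In both cases, Lemma \ref{key} shows that each point of $W$ is a vertex. So the line joining two points of $W$ lies in $W$, that is, $W$ is a (possibly empty) subspace.

(1) Here $supp(c)$ is the complement of the proper subspace $W$, which gives the contradiction $wt(c)\geq q^n\geq 2q^{n-1}$.

(2) As $wt(c)<\theta_n$, there is a point $Q$ with $c_Q=0$, and $Q\notin W$. Exactly $|W|$ of the $\theta_{n-1}$ lines through $Q$ meet $W$. Each of the others contains at least two points of $supp(c)$, since its symbols add up to $\beta\neq 0$ and none of them equals $\beta$. Thus
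$$2q^{n-1}\geq wt(c)\geq 2\theta_{n-1}-|W|.$$
So $|W|\geq 2\theta_{n-2}>\theta_{n-2}$, and $W$ is a hyperplane. For any point $R\neq Q$ outside $W$, the line $QR$ meets $W$ in a vertex, so $c_R=c_Q=0$. Hence $c=\beta W$.
\end{proof}

This proves Theorem \ref{pz} (1), and with it parts (2) and (3) of Theorem \ref{lsv}. Since $(c,H)=\beta$ for every hyperplane $H$, Theorem \ref{main} (1) also gives the minimum weight $2q^{n-1}$ of $C\cap C^\bot$, found in \cite[Theorem 5]{LSV}.

To obtain Theorem \ref{lsv} (1), recall that a {\em small linear blocking set} is a set $B=\{\langle u\rangle : u\in U\setminus\{0\}\}$, where $U$ is an $\F_p$-subspace of $\F_q^{n+1}$ of dimension $h(n-1)+1$. It is {\em non-trivial} if it contains no hyperplane.

\begin{corollary}
No small non-trivial linear blocking set is a codeword of $C$.
\end{corollary}
\begin{proof}
We have $0<|B|\leq(pq^{n-1}-1)/(p-1)<2q^{n-1}$. So if $B\in C$, then $B$ is a hyperplane by Theorem \ref{main}.
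\end{proof}

\begin{remark}\label{credit}
The description of $C$ by polynomials is classical \cite{DGM,AK}, and the constant line sum is \cite[Lemma 2]{LSV}. Lemma \ref{sz} is the well-known bound of Ore, Schwartz and Zippel, see \cite[Theorem 6.13]{LN}. Counts on the lines through a point outside the support also appear in \cite{LSV,PZ,Adr}. Theorem \ref{main} (1) is the degree $q-1$ case of Serre's bound on the number of points of a hypersurface \cite{Serre}.

The inequality (\ref{count}) is a leading-term estimate of the kind used by Geil \cite{Geil} for the second weight of generalized Reed--Muller codes. In fact, for $q\geq 3$, Theorem \ref{pz} (1) can also be deduced by applying his theorem to the polynomial $\beta-f$. None of these results is assumed above. What we add is the observation that a single such estimate, made at the points with symbol $\beta$, turns the set of these points into a subspace.
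\end{remark}

Although it is not needed for Theorem \ref{lsv}, the case of equality in (\ref{count}) yields the second part of Theorem \ref{pz}.

\begin{theorem}\label{equal}
If $c\in C$ and $wt(c)=2q^{n-1}$, then $c=a(H_1-H_2)$ for some $a\in\F_p^\star$ and distinct hyperplanes $H_1,H_2$.
\end{theorem}
\begin{proof}
Put $S=supp(c)$. Since $\theta_{n-1}<2q^{n-1}$, Theorem \ref{main} (2) gives $\beta=0$. If $q=2$, then $f$ is linear, so $S$ is the complement of a hyperplane $K$, and $c$ is the difference of the other two hyperplanes through an $(n-2)$-space of $K$. So let $q>2$, and note that now $|S|<q^n$.

We claim that a point $P\notin S$ which is not a vertex lies on exactly one hyperplane disjoint from $S$. The proof of Lemma \ref{key} applies to $P$, and equality holds in (\ref{count}). So exactly $(d+1)q^{n-1}$ vectors $y$ satisfy $g(y)\neq 0$, and every point $\langle(t,y)\rangle$ of $S$ has $g(y)\neq 0$. As $g$ is homogeneous of positive degree, $q-1$ divides $(d+1)q^{n-1}$. Hence $d=q-2$ and $g$ is linear. The hyperplane $g=0$ contains $P$ and is disjoint from $S$, while every line through $P$ not in this hyperplane meets $S$. This proves the claim.

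If all points outside $S$ were vertices, they would form a proper subspace, as in the proof of Theorem \ref{main}, contradicting $|S|<q^n$. So by the claim, some hyperplane $K_1$ is disjoint from $S$. Again because $|S|<q^n$, there is a point $P\notin S\cup K_1$. It is not a vertex, since a line joining $P$ to a point of $S$ also meets $K_1$. Hence $P$ lies on a second hyperplane $K_2$ disjoint from $S$.

By the claim, all points of $U=K_1\cap K_2$ are vertices. So for each hyperplane $H\supset U$, the codeword $c$ is constant on the $q^{n-1}$ points of $H\setminus U$. This constant is non-zero for exactly two such hyperplanes $H_1,H_2$. Summing $c$ over a line skew to $U$ shows that the two constants add up to $\beta=0$.
\end{proof}

\section{Codewords of minimum weight in the dual code of points and hyperplanes of $PG(n,q)$}
Let $n\geq 3$. The dual code $C^\bot$ consists of the vectors $c$ with $(c,H)=0$ for all hyperplanes $H$. It contains the difference of two intersecting lines, so its minimum weight is at most $2q$. A {\em secant} to a set is a line containing at least two of its points.

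\begin{lemma}\label{dual}
(1) If $c\in C^\bot$, then $(c,U)=0$ for every subspace $U$ of codimension at most $1$.

(2) A vector supported in a plane $\pi$ belongs to $C^\bot$ if and only if its restriction to $\pi$ belongs to $C(\pi)^\bot$.
\end{lemma}
\begin{proof}
Each point lies on $\theta_{n-1}\equiv 1\pmod p$ hyperplanes, so the all-one vector is the sum of all hyperplanes. This gives (1), and the same argument shows that $\pi\in C(\pi)$. Now (2) follows, because the intersections of $\pi$ with the hyperplanes are the lines of $\pi$ and $\pi$ itself.
\end{proof}

The projection in the next proof, and its use to rule out tangent lines, come from \cite{LSV}. We replace the chain of projections and the count over three planes used there by the observation that the secants through a point form a subspace.

\begin{theorem}\label{plane}
Every minimum weight codeword of $C^\bot$ is supported in a plane. Consequently, $C(PG(n,q))^\bot$ and $C(PG(2,q))^\bot$ have the same minimum weight.
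\end{theorem}
\begin{proof}
Let $c\in C^\bot$ have minimum weight and put $S=supp(c)$, so $|S|\leq 2q$. Let $R\notin S$ be a point on a secant to $S$, and let $H$ be a hyperplane not through $R$. Define $c'_X=(c,RX)$ for $X\in H$, and $c'_X=0$ for $X\notin H$. For every hyperplane $K$, Lemma \ref{dual} (1) gives
$$(c',K)=(c,\langle R,K\cap H\rangle)=0,$$
so $c'\in C^\bot$. As $R$ lies on a secant, $wt(c')<wt(c)$, and therefore $c'=0$. Hence no line through $R$ meets $S$ in exactly one point.

Fix $P\in S$, and let $A,B\in S$ be such that $P,A,B$ are not collinear. For each point $R$ of $AB$, the line $PR$ is a secant: this is clear if $R\in S$, and was just shown if $R\notin S$. So the secants through $P$ form a subspace of the quotient space at $P$. If $S$ is not contained in a plane, this subspace has dimension at least $2$, and $|S|\geq 1+\theta_2>2q$, a contradiction. The last statement follows from Lemma \ref{dual} (2).
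\end{proof}

Table 1 collects the codewords described by Theorems \ref{main}, \ref{equal} and \ref{plane}.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
code & weight & codewords\\ \hline
$C$ & $0<wt(c)<2q^{n-1}$ & $aH$\\
$C$ & $wt(c)=2q^{n-1}$ & $a(H_1-H_2)$\\
$C^\bot$ & minimum & minimum weight codewords of $C(\pi)^\bot$, $\pi$ a plane\\ \hline
\end{tabular}

\medskip

{\sl Table 1: Small weight codewords; $a\in\F_p^\star$, and $H$, $H_1\neq H_2$ are hyperplanes}
\end{center}

\end{document}
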